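\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\st}[1]{\medskip\textbf{#1}}
\begin{document}

\title{\bf MEDIANS OF MEASURABLE OPERATORS AND DERIVATIONS OF ARENS ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a von Neumann algebra with a faithful normal semi-finite trace $\tau$, and let $N$ be a von Neumann subalgebra on which $\tau$ is semi-finite. We prove that a derivation from the Arens algebra $L^\omega(N,\tau)$ into the algebra $S(M,\tau)$ of $\tau$-measurable operators is spatial if and only if it maps the contractions to a set bounded in measure. We also estimate pointwise the singular values of the implementing operator. If $\tau$ is finite, every continuous derivation from an arbitrary $C^*$-subalgebra of $M$ into $S(M,\tau)$ is shown to be inner. For general $\tau$ we obtain innerness for derivations into all $p$-convex symmetric spaces of $\tau$-compact operators with the Levi property, and we show that $p$-convexity cannot be omitted.
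\end{abstract}

\section*{\centering 1. Introduction}

This paper concerns derivations with values in algebras of unbounded operators, and the size of the operators which implement them.

Let $\mathcal A$ be a subalgebra of an algebra $\mathcal B$. A linear map $d:\mathcal A\to\mathcal B$ satisfying the Leibniz rule is a \emph{derivation}. It is \emph{spatial}, and \emph{implemented} by $a\in\mathcal B$, if it coincides with $d_a:x\mapsto ax-xa$. A derivation into a bimodule $X\subset\mathcal B$ is \emph{inner} if $a$ can be found in $X$.

Throughout, $M$ is a von Neumann algebra with a faithful normal semi-finite trace $\tau$, and $S(M,\tau)$ is the algebra of $\tau$-measurable operators. It contains the Arens algebra $L^\omega(M,\tau)=\bigcap_{p\ge1}L^p(M,\tau)$ and the algebra $L^\omega_2(M,\tau)=\bigcap_{p\ge2}L^p(M,\tau)$. Albeverio, Ayupov and Kudaybergenov [2, Theorem 3.7] proved that each derivation of $L^\omega(M,\tau)$ into itself is implemented by an element of $M+L^\omega_2(M,\tau)$. Their proof rests on the Ryll-Nardzewski theorem, and hence on local convexity. Later, innerness was established for

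-- continuous derivations of the algebra of locally measurable operators [5];

-- all derivations of the algebra of operators affiliated with a type II$_1$ algebra [6].

In these results the domain and the target are attached to the same von Neumann algebra. The relative problem allows the domain to be attached to an arbitrary subalgebra. All derivations from a $C^*$-subalgebra of $M$ into $X$ are known to be inner when $X$ is

-- the predual of $M$ (Bader, Gelander and Monod [3]);

-- the space $E(M,\tau)$, where $E$ is a symmetric Banach function space with the Levi property which does not contain the constants (Huang and Sukochev [12], who also show that the Levi property is necessary);

-- a Haagerup $L^p$-space with $0<p<1$, or the space $E(M,\tau)$, where $E$ is a real interpolation space between symmetric quasi-Banach spaces with lower $q$-estimates, for example $L^{p,s}$ (Gao, Huang, Xu and Zhu [11]).

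The last work is the strongest one known to us outside the locally convex setting. Each target in this list still carries a quasi-norm. The algebra $S(M,\tau)$ is in general neither locally convex nor locally bounded, and the convex hull of a bounded subset may be unbounded. For a target of this kind the closest result is due to Popa and Vaes [18]: continuous derivations from a finite von Neumann algebra $N$ into the bimodule of operators affiliated with $N\bar\otimes N^{op}$ are inner.

Our aim is to treat the relative problem with values in $S(M,\tau)$ itself. Write $\mu_t$ for the generalized singular values and put
$$\omega_d(t)=\sup\{\mu_t(d(x)):\ x\in\mathcal A\cap M,\ \|x\|\le1\},\qquad t>0 .$$
For a spatial derivation we have
\begin{equation}
\omega_{d_a}(2t)\le2\mu_t(a).
\end{equation}
We show that this inequality can be reversed up to absolute constants.

In Section 2 we attach a median to a family of positive measurable operators. For matrices this is the barycenter for the log-determinant divergence studied by Chebbi and Moakher [8] and Sra [20]. For its construction by a contraction argument in the bounded case see P\'alfia [17]. We use the stability of this barycenter under perturbations of small rank to define it without any integrability assumption. Together with minimal convex sets, a device familiar from proofs of the Ryll-Nardzewski theorem [15], this gives a fixed point theorem in $S(M,\tau)$ (Theorem 2.8). Its commutative prototype is the theorem of Moore and Schmidt on tight cocycles ([14], see also [1]).

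In Section 3 we first consider an arbitrary $C^*$-subalgebra. When $\tau$ is finite, all its continuous derivations into $S(M,\tau)$ are inner (Corollary 3.2). For any $\tau$, the theorem on symmetric spaces in [11] extends to all $p$-convex spaces with the Levi property which do not contain the constants (Theorem 3.4). Without $p$-convexity it fails (Example 3.5). The main result (Theorem 3.6) states that a derivation $d:L^\omega(N,\tau)\to S(M,\tau)$, where $N\subset M$, is spatial exactly when $\omega_d$ is finite, and that $\omega_d$ controls the singular values of an implementing operator. The theorem of [2] is the case in which $N=M$ and $d$ takes values in $L^\omega(M,\tau)$.

\section*{\centering 2. Medians of measurable operators}

Write $S=S(M,\tau)$. We denote spectral projections by $\chi_B(x)$ and put $\rk x=\tau(\chi_{(0,\infty)}(|x|))$. A projection is called \emph{finite} if its trace is finite. Automorphisms are $*$-automorphisms preserving $\tau$, extended to $S$.

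We use the following standard facts (see [10]). The algebra $S$ is a complete topological $*$-algebra in the measure topology, and each $\mu_t$ is lower semicontinuous. The rank is subadditive and does not increase under multiplication. For $s,t>0$,
\begin{gather}
\mu_t(x)\le K\iff\tau(\chi_{(K,\infty)}(|x|))\le t\iff \rk(x-x')\le t\ \text{ for some }\|x'\|\le K,\\
\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y),\qquad \mu_{s+t}(xy)\le\mu_s(x)\mu_t(y).
\end{gather}
A family $(x_i)$ is \emph{bounded} if $\sup_i\mu_t(x_i)<\infty$ for all $t>0$. It is \emph{uniformly $\tau$-compact} if in addition this supremum tends to $0$ as $t\to\infty$. For a finite trace the two notions agree.

Let $\PP$ be the set of positive operators which are invertible in $S$. It is stable under the addition of positive operators, and inversion reverses the order on it. Put $\nu_t(x)=\max\{\mu_t(x),\mu_t(x^{-1})\}$. A family in $\PP$ is \emph{tight} if $\sup_i\nu_t(x_i)<\infty$ for all $t>0$. A \emph{congruence} is a map $x\mapsto b\alpha(x)b^*$, where $b$ is invertible in $S$ and $\alpha$ is an automorphism.

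For $h,x\in\PP$ put
$$R(h,x)=h^{1/2}(h+x)^{-1}h^{1/2}=(1+h^{-1/2}xh^{-1/2})^{-1}.$$
Then $0\le R(h,x)\le1$, and $R(h,x)$ decreases in $x$. The resolvent identity gives $\rk(R(h,x)-R(h,x'))\le\rk(x-x')$. Hence, for every finite projection $f$,
\begin{equation}
|\tau(fR(h,x))-\tau(fR(h,x'))|\le\rk(x-x').
\end{equation}
Since inversion reverses the order, we also have
\begin{equation}
(1+\ep)^{-1}x\le x'\le(1+\ep)x\ \Longrightarrow\ \|R(h,x)-R(h,x')\|\le\ep .
\end{equation}

A \emph{mean} on a set $I$ is a state $m$ on $\ell^\infty(I)$. We write $m_i\varphi(i)$ for its value on $\varphi$ and $m(B)$ for its value on the indicator of $B$. Bounded $M$-valued functions are averaged in the weak$^*$ sense. Given $m$ and a family $(x_i)_{i\in I}$ in $\PP$, call $h\in\PP$ \emph{$\ep$-balanced} if
$$\big|m_i\,\tau(fR(h,x_i))-\tfrac12\tau(f)\big|\le\ep(1+\tau(f))\quad\text{for all finite projections }f .$$
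This property is preserved when $h$ and all $x_i$ are inverted, because $R(h^{-1},x^{-1})=1-R(h,x)$. It is also preserved when a congruence $\gamma=b\alpha(\cdot)b^*$ is applied to them. Indeed, $R(\gamma h,\gamma x)=u\alpha(R(h,x))u^*$, where the unitary $u=(\gamma h)^{-1/2}b\alpha(h)^{1/2}$ does not depend on $x$.

\st{Lemma 2.1.} \emph{For every tight family, every mean and every $\ep>0$ there is an $\ep$-balanced operator.}

Proof. Truncate $x_i$ to $x_i'=\min\{\max\{x_i,1/n\},n\}$, with $n$ so large that $\rk(x_i-x_i')\le\ep$ for all $i$. The map
$$T(h)=\tfrac12\big(m_i(h+x_i')^{-1}\big)^{-1}$$
is norm continuous and order preserving, and maps the order interval $[1/n,n]$ into itself.

Put $\rho=n^2/(1+n^2)$. For $h'$ in this interval we have $h'\le\rho(h'+x_i')$. So $h\le(1+\beta)h'$ with $\beta\ge0$ implies $h+x_i'\le(1+\rho\beta)(h'+x'_i)$, and therefore $T(h)\le(1+\rho\beta)T(h')$. By induction the iterates $h_j=T^j(n\cdot1)$ satisfy
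$$h_{j+1}\le h_j\le(1+\rho^jn^2)h_{j+1}.$$
They converge in norm to a fixed point $h$, for which $m_iR(h,x_i')=\frac12$. Now apply (4). $\blacksquare$

\st{Lemma 2.2.} \emph{Suppose that $m\{i:\nu_t(x_i)\le K\}\ge\frac34$ and that $h$ is $\ep$-balanced, where $\ep\le\min\{t,\frac1{16}\}$. Then $\nu_{32t}(h)\le5K$.}

Proof. Let $f\le\chi_{(5K,\infty)}(h)$ be a finite projection. If $\mu_t(x_i)\le K$, then $x_i$ differs from $\min\{x_i,K\}$ by an operator of rank at most $t$. By (4),
$$\tau(fR(h,x_i))\ge\tau(fh(h+K)^{-1})-t\ge\tfrac56\tau(f)-t .$$
For the other $i$ the left side is nonnegative. Averaging gives
$$\tfrac58\tau(f)-t\le\tfrac12\tau(f)+\ep(1+\tau(f)),$$
so $\tau(f)\le32t$. By semi-finiteness, $\mu_{32t}(h)\le5K$. The same argument applies to the inverses. $\blacksquare$

\st{Lemma 2.3.} \emph{Let $W,y\in\PP$ and $s>0$. Let $f$ be a finite projection commuting with $W$ such that $Wf\le sf$ and $W(1-f)\ge s(1-f)$. Then $\tau(fR(W,y))\le\tau(fs(s+y)^{-1})$.}

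Proof. Put $z=s(1-f)+y\in\PP$. For positive $V\in S$ define $\Psi(V)=\tau(V^{1/2}(V+z)^{-1}V^{1/2})$. With $B=z^{-1/2}V^{1/2}$, the trace property gives
$$\Psi(V)=\tau\big(B^*(1+BB^*)^{-1}B\big)=\tau\big(1-(1+z^{-1/2}Vz^{-1/2})^{-1}\big).$$
Thus $\Psi$ is increasing. Since $W+y\ge Wf+z$, we obtain
$$\tau(fR(W,y))\le\Psi(Wf)\le\Psi(sf)=\tau(fs(s+y)^{-1}).\quad\blacksquare$$

\st{Lemma 2.4.} \emph{Let $(x_i)$ be tight and $\eta>0$. There is $\ep>0$ such that $\mu_\eta(h-h')\le\eta$ whenever $h$ and $h'$ are $\ep$-balanced for the same mean.}

Proof. Fix $0<\theta<1$. Below, $\ep$ is small in terms of $\theta$ and the family only. Put $W=h^{-1/2}h'h^{-1/2}$ and $y_i=h^{-1/2}x_ih^{-1/2}$. Both $1$ and $W$ are $\ep$-balanced for $(y_i)$. By Lemma 2.2 and (3) there is $L\ge1$, depending only on $\theta$ and $(x_i)$, with $\nu_{\theta/4}(y_i)\le L$ for all $i$. So $p_i=1-\chi_{[1/L,L]}(y_i)$ has trace at most $\theta/2$. We claim that
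\begin{equation}
\tau(\chi_{(0,1-\theta)}(W))\le\theta .
\end{equation}

Let $W_0\in\PP$ be obtained by rounding the spectral values of $W$ down to integer powers of $1+\ep$. Put $B=(WW_0^{-1})^{1/2}$, so that $1\le B\le\sqrt{1+\ep}$. We have $R(W,y_i)=BR'B$, where $R'=W_0^{1/2}(W+y_i)^{-1}W_0^{1/2}$ lies between $(1+\ep)^{-1}R(W_0,y_i)$ and $R(W_0,y_i)$. Hence $\|R(W,y_i)-R(W_0,y_i)\|\le2\ep$, and $W_0$ is $3\ep$-balanced.

Suppose that (6) fails. Since $W_0^{-1}\in S$, there is a smallest power $s$ of $1+\ep$ with $\tau(\chi_{(0,s]}(W_0))>\theta$, and $s<1-\theta$. Choose a projection $f$ with
$$\chi_{(0,s)}(W_0)\le f\le\chi_{(0,s]}(W_0),\qquad\theta<\tau(f)<\infty .$$
It commutes with $W_0$, so Lemma 2.3 gives $\tau(fR(W_0,y_i))\le\tau(fR(1-\theta,y_i))$. Moreover,
$$R(1,y_i)-R(1-\theta,y_i)\ge\theta y_i(1+y_i)^{-2}\ge\kappa(1-p_i),\qquad\kappa=\theta L(1+L)^{-2}.$$
Therefore
$$\tau(fR(1,y_i))-\tau(fR(W_0,y_i))\ge\kappa(\tau(f)-\theta/2)\ge\kappa\tau(f)/2 .$$
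The mean of the left side is at most $4\ep(1+\tau(f))\le8\ep\tau(f)/\theta$. This is impossible for $\ep<\kappa\theta/16$, which proves (6).

Passing to inverses, we get (6) for $W^{-1}$ as well. Thus $\mu_{2\theta}(W-1)\le\theta/(1-\theta)$. Finally,
$$\mu_\eta(h'-h)\le\mu_{\eta/3}(h)\,\mu_{\eta/3}(W-1).$$
For small $\ep$, Lemma 2.2 bounds the first factor in terms of $\eta$ and the family. It remains to take $\theta$ small. $\blacksquare$

\st{Proposition 2.5.} \emph{Let $(x_i)$ be tight and let $m$ be a mean. There is an operator $\Med_m(x_i)\in\PP$ to which every sequence of $\ep_n$-balanced operators with $\ep_n\to0$ converges in measure. Moreover:}

(a) \emph{$\Med_m(\gamma x_i)=\gamma\Med_m(x_i)$ for every congruence $\gamma$;}

(b) \emph{tight families which agree on a set $B$ with $m(B)=1$ have the same median;}

(c) \emph{if $m\{i:\nu_t(x_i)\le K\}\ge\frac34$, then $\nu_{32t}(\Med_m(x_i))\le5K$.}

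Proof. Such sequences exist by Lemma 2.1. By Lemma 2.4 they are Cauchy and have a common limit. The same holds for their inverses, so the limit lies in $\PP$. Properties (a) and (b) are inherited from the definition of balanced operators. Property (c) follows from Lemma 2.2 and lower semicontinuity. $\blacksquare$

\medskip
A group $G$ acts on its means by $(gm)_k\varphi(k)=m_k\varphi(gk)$. By Zorn's lemma there is a minimal non-empty weak$^*$ closed convex invariant set of means. An element of such a set will be called a \emph{minimal mean}.

\st{Proposition 2.6.} \emph{Let $G$ act on $\PP$ by congruences and let $x_g=gx$ be an orbit. Suppose that $(x_g)$ is tight and $(x_g-1)$ is uniformly $\tau$-compact. Then $\Med_m(x_g)$ is a fixed point for every minimal mean $m$.}

Proof. Let $Q$ be a minimal set containing $m$. Since $g\Med_m(x_k)=\Med_{gm}(x_k)$, it suffices to show that any $m^1,m^2\in Q$ give the same median. For this it is enough to find, for each $0<\ep<\frac12$, one operator which is $2\ep$-balanced for both means.

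Let $\PP_0$ consist of those $h\in\PP$ for which $h,h^{-1}\in M$ and $\rk(h-1)<\infty$. Obtain $x_k'$ from $x_k$ by replacing with $1$ all spectral values outside $[1/n,n]$ and all those in $[1-\ep/2,1+\ep/2]$. Then $x_k'\in\PP_0$, and $\sup_k\rk(x_k'-1)<\infty$ by uniform $\tau$-compactness. For large $n$, (4) and (5) give
\begin{equation}
|\tau(fR(h,x_k))-\tau(fR(h,x_k'))|\le\ep(1+\tau(f))
\end{equation}
for all $h\in\PP$, all $k\in G$ and all finite projections $f$.

For $h\in\PP_0$ put $\Lambda(h)=\tau(\log h)$. Any two elements of $\PP_0$ equal $1$ outside a common finite corner. In that corner the Fuglede--Kadison determinant is multiplicative [9], so $\Lambda(h^{1/2}yh^{1/2})=\Lambda(h)+\Lambda(y)$. For $h,x\in\PP_0$ and $y=h^{-1/2}xh^{-1/2}$ define
$$F(h,x)=\Lambda\Big(\frac{h+x}2\Big)-\frac{\Lambda(h)+\Lambda(x)}2=\tau\Big(\log\frac{y^{1/2}+y^{-1/2}}2\Big)\ge0 .$$
For fixed $h$ the function $k\mapsto F(h,x'_k)$ is bounded. Hence
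$$V(m')=\inf_{h\in\PP_0}m'_kF(h,x_k')$$
is a finite, nonnegative, concave and upper semicontinuous function on $Q$. Let $v$ be its infimum.

The set $\{V\ge v+\ep^2/2\}$ is a proper closed convex subset of $Q$. By minimality it cannot contain the orbit of $\bar m=(m^1+m^2)/2$. So there are $g\in G$ and $h\in\PP_0$ with $(g\bar m)_kF(h,x_k')<v+\ep^2/2$. As $V(gm^j)\ge v$ for both $j$, it follows that
\begin{equation}
(gm^j)_kF(h,x_k')<v+\ep^2\le V(gm^j)+\ep^2,\qquad j=1,2 .
\end{equation}

Let $f$ be a finite projection, $s=\pm\ep$ and $h_s=h^{1/2}(1+sf)h^{1/2}\in\PP_0$. For $x\in\PP_0$ the contraction $w=(h+x)^{-1/2}h^{1/2}f$ satisfies $\tau(ww^*)=\tau(fR(h,x))$. Using $\log(1+\lambda)\le\lambda$ and $\log(1+s)\ge s-s^2$, we get
\begin{align*}
F(h_s,x)-F(h,x)&=\Lambda(1+sww^*)-\tfrac12\tau(f)\log(1+s)\\
&\le s\big(\tau(fR(h,x))-\tfrac12\tau(f)\big)+\tfrac12s^2\tau(f).
\end{align*}
Put $x=x_k'$ and average with $gm^j$. By (8) the left side becomes at least $-\ep^2$. Taking both signs of $s$, we see that $h$ is $\ep$-balanced for $(x'_k)$ and $gm^j$. By (7) it is $2\ep$-balanced for $(x_k)$ and $gm^j$, that is, for $(gx_k)$ and $m^j$. Thus $g^{-1}h$ is $2\ep$-balanced for $(x_k)$ and both $m^1$ and $m^2$. $\blacksquare$

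\medskip
We now pass from congruences to translations. Give $M_2(M)$ the trace $\tau\otimes\mathrm{Tr}$, so that its measurable operators form $M_2(S)$. For $K>0$ and $c\in S$ put
$$U_K(c)=\begin{pmatrix}1&c/K\\0&1\end{pmatrix},\qquad X_K(c)=U_K(c)U_K(c)^* .$$
Since $U_K(c)^{-1}=U_K(-c)$, we have $\nu_t(X_K(c))\le(1+\mu_t(c)/K)^2$. So a bounded family $(c_i)$ gives a tight family $(X_K(c_i))$. Put
$$w=\Med_m(X_K(c_i)),\qquad \med_{m,K}(c_i)=Kw_{12}w_{22}^{-1}.$$

To justify the inverse, let $L>\mu_t(w^{-1})$ and $p=\chi_{(0,1/L)}(w)$. The support $q$ of $p_{22}$ has trace at most $t$. From $w\ge L^{-1}(1-p)$ we get $w_{22}\ge L^{-1}(1-q)$. Hence $\chi_{[0,1/L)}(w_{22})\wedge(1-q)=0$, and $\tau(\chi_{[0,1/L)}(w_{22}))\le t$. Since $t$ is arbitrary, $w_{22}\in\PP$ and $\mu_t(w_{22}^{-1})\le\mu_t(w^{-1})$.

The congruence $w\mapsto U_K(b)wU_K(b)^*$ adds $b$ to $Kw_{12}w_{22}^{-1}$. So Proposition 2.5 gives, for $b\in S$ and an automorphism $\alpha$,
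\begin{gather}
\med_{m,K}(b+\alpha(c_i))=b+\alpha(\med_{m,K}(c_i)),\\
m\{i:\mu_t(c_i)\le K\}\ge\tfrac34\ \Longrightarrow\ \mu_{64t}(\med_{m,K}(c_i))\le400K .
\end{gather}

Let $\alpha$ be an action of $G$ on $M$ by automorphisms. A map $c:G\to S$ is a \emph{cocycle} if $c(gk)=c(g)+\alpha_g(c(k))$. A \emph{primitive} of $c$ is an operator $a\in S$ with $c(g)=a-\alpha_g(a)$ for all $g$. A \emph{gauge} is a non-increasing function $\omega:(0,\infty)\to(0,\infty)$.

Estimate (10) concerns one scale $K$. The next lemma joins the scales, which are selected as in the theory of real interpolation [7].

\st{Lemma 2.7.} \emph{Let $\omega$ be a gauge. Suppose that for each $K>0$ the cocycle $c$ has a primitive $a_K$ such that $\mu_t(a_K)\le K$ whenever $\omega(t)\le K$. Then $c$ has a primitive $a$ with $\mu_{10t}(a)\le10\,\omega(t)$ for all $t>0$.}

Proof. For $j\in\mathbb Z$ let $D(j)$ be $\inf\{t:\omega(t)\le2^j\}$ rounded up to an integer power of $2$, the values $0$ and $\infty$ being kept. The function $D$ is non-increasing, is finite for large $j$, and tends to $\infty$ as $j\to-\infty$.

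For each finite value of $D$ take the least $j$ at which it is attained. List these in increasing order as $j_n$, where $n$ runs over an interval of $\mathbb Z$ containing $0$. Put $K_n=2^{j_n}$ and $t_n=D(j_n)$. Then
$$K_{n+1}\ge2K_n,\qquad t_{n+1}\le t_n/2,\qquad\tau(\chi_{(K_n,\infty)}(|a_{K_n}|))\le t_n .$$

The differences $z_n=a_{K_{n+1}}-a_{K_n}$ are $\alpha$-invariant. So are $z_n'=z_n\chi_{[0,2K_{n+1}]}(|z_n|)$ and $z_n''=z_n-z_n'$. We have $\|z_n'\|\le2K_{n+1}$ and, by (2), $\rk z_n''\le2t_n$. The operator
$$a=a_{K_n}-\sum_{i<n}z_i'+\sum_{i\ge n}z_i''$$
does not depend on $n$. The first series converges in norm, and its sum has norm at most $4K_n$. The second converges in measure, and its sum has rank at most $4t_n$. Hence $a$ is a primitive, and it is the sum of an operator of norm at most $5K_n$ and one of rank at most $5t_n$.

Given $t$, choose $j$ with $\omega(t)\le2^j<2\omega(t)$, and then $n$ with $t_n=D(j)$. Then $t_n\le2t$ and $K_n\le2\omega(t)$, and the estimate follows. $\blacksquare$

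\medskip
From now on $C=4000$. We have not tried to optimize this constant.

\st{Theorem 2.8.} \emph{Let $c:G\to S$ be a cocycle and $\omega$ a gauge.}

(i) \emph{Suppose that $(c(g))$ is uniformly $\tau$-compact, and that some minimal mean $m$ satisfies $m\{g:\mu_t(c(g))\le\omega(t)\}\ge\frac34$ for all $t$. Then $c$ has a primitive with $\mu_{Ct}(a)\le C\omega(t)$ for all $t$.}

(ii) \emph{Suppose that $G$ is a directed union of subgroups $G_\beta$ on each of which $c$ is uniformly $\tau$-compact, and that $\mu_t(c(g))\le\omega(t)$ for all $g,t$. Then $c$ has a primitive with $\mu_{C^2t}(a)\le C^2\omega(t)$ for all $t$.}

Proof. (i) The congruences $x\mapsto U_K(c(g))\alpha_g(x)U_K(c(g))^*$ form an action of $G$, and the orbit of $1$ is $(X_K(c(g)))$. By (3) the family $(X_K(c(g))-1)$ is uniformly $\tau$-compact. By Proposition 2.6 the median of this orbit is fixed, so $\med_{m,K}(c(g))$ is a primitive for every $K$. By (10), the primitives $a_K=\med_{m,K/400}(c(g))$ satisfy the hypothesis of Lemma 2.7 for the gauge $400\,\omega(t/64)$. That lemma gives the estimate.

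(ii) By (i), $c|_{G_\beta}$ has a primitive $a_\beta$ with $\mu_t(a_\beta)\le C\omega(t/C)$. Take a mean $m$ on the directed set which gives mass $1$ to every tail. For each $g$ the bounded families $(a_\beta)$ and $(c(g)+\alpha_g(a_\beta))$ agree on a tail. By (9) and Proposition 2.5(b), $\med_{m,K}(a_\beta)$ is a primitive of $c$ for every $K$. Apply (10) and Lemma 2.7 as in (i), with $C\omega(t/C)$ in place of $\omega$. $\blacksquare$

\st{Remark 1.} Let $\tau$ be finite. Then Theorem 2.8 shows that every cocycle bounded in measure has a primitive. Also, every group $G$ of invertible elements of $S$ which is bounded in measure is conjugate to a group of unitaries. Indeed, Proposition 2.6 gives $h\in\PP$ with $ghg^*=h$ for all $g$, and then $h^{-1/2}gh^{1/2}$ is unitary. The corresponding theorem for norm bounded groups is due to Vasilescu and Zsid\'o [21].

\section*{\centering 3. Derivations of $C^*$-subalgebras and Arens algebras}

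Let $A\subset M$ be a $C^*$-subalgebra, not necessarily unital, and let $d:A\to S$ be a derivation. Continuity of $d$ from the norm topology to the measure topology means exactly that $\omega_d$ is finite.

Extend $d$ to $A+\mathbb C1$ by $d(1)=0$, and let $G$ be the unitary group of this algebra. As in [2], put
\begin{equation}
\alpha_u(x)=uxu^*,\qquad c(u)=d(u)u^*,\qquad u\in G .
\end{equation}
The Leibniz rule shows that $c$ is a cocycle. An operator $a$ is a primitive of $c$ if and only if $d=d_a$ on $G$, and hence on its linear span. Each $u\in G$ has the form $x+\lambda1$ with $x\in A$ and $\|x\|\le2$. Thus $\mu_t(c(u))\le2\omega_d(t)$.

\st{Theorem 3.1.} \emph{A derivation $d:A\to S(M,\tau)$ is implemented by a $\tau$-compact operator if and only if it is continuous and $\omega_d(t)\to0$ as $t\to\infty$. In that case, for every gauge $\omega\ge\omega_d$ there is $a$ with $d=d_a$ and}
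$$\mu_{Ct}(a)\le2C\omega(t),\qquad t>0 .$$

Proof. Necessity follows from (1). For the rest, apply Theorem 2.8(i) to the cocycle (11) and the gauge $2\omega$. The choice $\omega(t)=\omega_d(t)+e^{-t}$ gives a $\tau$-compact operator $a$. $\blacksquare$

\st{Corollary 3.2.} \emph{If $\tau$ is finite, every continuous derivation from a $C^*$-subalgebra of $M$ into $S(M,\tau)$ is inner.}

\st{Remark 2.} Continuity is needed already for $A=M=L^\infty(0,1)$, see [4]. For an infinite trace we make no claim about derivations of $A$ whose function $\omega_d$ does not tend to $0$. This case includes bounded derivations into $M$. For $M=B(H)$ it is the derivation form of Kadison's similarity problem, a solution of which is given in [16].

\st{Remark 3.} Theorem 2.8 also contains the theorem of Popa and Vaes [18] for algebras $N$ with a faithful normal finite trace. Let $\delta$ be a continuous derivation of $N$ into the operators affiliated with $N\bar\otimes N^{op}$. Let the unitary group of $N$ act on $M_2(N\bar\otimes N^{op})$ by conjugation with $\mathrm{diag}(u\otimes(u^*)^{op},1)$. Then $u\mapsto(1\otimes(u^*)^{op})\delta(u)e_{12}$ is a bounded cocycle. The $(1,2)$ entry $\xi$ of a primitive satisfies $\delta(u)=(1\otimes u^{op}-u\otimes1)\xi$.

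\medskip
We turn to smaller targets. A non-zero quasi-Banach space $E$ of measurable functions on $(0,\infty)$ is \emph{symmetric} if $\psi\in E$ and $\mu(\varphi)\le\mu(\psi)$ imply $\varphi\in E$ and $\|\varphi\|_E\le\|\psi\|_E$. Such a space contains $e^{-t}$, and dilations are bounded on it. The space $E(M,\tau)=\{x\in S:\mu(x)\in E\}$ is a quasi-normed $M$-bimodule.

The space $E$ has the \emph{Levi property} if it contains the supremum of each increasing sequence in $E_+$ with bounded quasi-norms. It has the \emph{Fatou property} if in addition the quasi-norms converge to that of the supremum. It is \emph{$p$-convex} if, for some constant $B$ and all finite families,
$$\Big\|\Big(\sum|\varphi_j|^p\Big)^{1/p}\Big\|_E\le B\Big(\sum\|\varphi_j\|_E^p\Big)^{1/p}.$$
Call $E$ \emph{admissible} if it has the Levi property, is $p$-convex for some $p>0$, and either $1\notin E$ or $\tau$ is finite.

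The following argument is Ringrose's [19]. We include it to show that it needs no convexity.

\st{Proposition 3.3.} \emph{Every derivation $d:A\to E(M,\tau)$ is bounded.}

Proof. Let $J$ be the set of $b\in A$ for which $x\mapsto bd(x)$ is bounded. It is a two-sided ideal by the Leibniz rule, and it is closed by the Banach--Steinhaus theorem. If $x_n\to0$ in $J$, the Cohen--Hewitt factorization theorem gives $x_n=by_n$ with $b\in J$ and $y_n\to0$ in $J$. Then $d(x_n)=d(b)y_n+bd(y_n)\to0$. So $d$ is bounded on $J$, and it suffices to show that $\dim A/J<\infty$.

Otherwise some self-adjoint element of $A/J$ has infinite spectrum. Functional calculus then yields pairwise orthogonal positive contractions $b_j\in A$ with $b_j^2\notin J$. Choose $x_j\in A$ with $\|x_j\|\le2^{-j}$ and $\|d(b_j^2x_j)\|_E\ge j(1+\|d(b_j)\|_E)$. For $x=\sum b_jx_j$ we have $d(b_j^2x_j)=d(b_j)x+b_jd(x)$, which contradicts this choice for large $j$. $\blacksquare$

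\st{Theorem 3.4.} \emph{Let $E$ be admissible. Every derivation $d$ from a $C^*$-subalgebra $A\subset M$ into $E(M,\tau)$ is inner. One implementing operator serves for all admissible $E$ with $d(A)\subset E(M,\tau)$.}

Proof. By Proposition 3.3 the cocycle (11) is bounded in $E(M,\tau)$. We have $\mu_t(x)\le\|x\|_E/\|\chi_{(0,t)}\|_E$. If $1\notin E$, the Levi property forces $\|\chi_{(0,t)}\|_E\to\infty$. So $(c(u))$ is uniformly $\tau$-compact, whether or not $\tau$ is finite. Fix a minimal mean $m$ on $G$ and put
$$q(t)=\inf\big\{K\ge0:\ m\{u:\mu_t(c(u))\le K\}\ge\tfrac34\big\}.$$
Theorem 2.8(i) with the gauge $q(t)+e^{-t}$ gives $a$ with $d=d_a$ and $\mu_{Ct}(a)\le C(q(t)+e^{-t})$. This construction does not involve $E$. It remains to prove that $q\in E$.

Chebyshev's inequality gives $q(t)^p\le4\,m_u\mu_t(c(u))^p$. The mean $m$ is a weak$^*$ limit of convex combinations of point masses. So for each $n$ there are finitely many $u_j\in G$ and $\lambda_j\ge0$ with $\sum\lambda_j=1$ and
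$$q(2^l)^p\le8\sum_j\lambda_j\,\mu_{2^l}(c(u_j))^p,\qquad|l|\le n .$$
The function $\varphi_n=\sum_{|l|\le n}q(2^l)\chi_{(2^{l-1},2^l]}$ therefore satisfies $\varphi_n^p\le8\sum_j\lambda_j\mu(c(u_j))^p$. By $p$-convexity,
$$\|\varphi_n\|_E\le8^{1/p}B\sup_u\|c(u)\|_E .$$
By the Levi property $\sup_n\varphi_n\in E$. This function dominates $q(2t)$, so $q\in E$. $\blacksquare$

\st{Remark 4.} The last assertion of the theorem gives innerness for intersections such as $L^\omega(M,\tau)$ and $\bigcap_{p>0}L^p(M,\tau)$. If $E$ has the Fatou property, the proof with $e^{-t}$ replaced by $\|d\|e^{-t}$ gives $\|a\|_E\le C_E\|d\|$.

The spaces of [11, Theorem 1.1] are admissible. Indeed, by Lemmas 2.2, 2.3 and formula (11) of that paper, they are powers of real interpolation spaces between order continuous symmetric Banach spaces with the Fatou property. The class of admissible spaces is larger: it includes $L^{1/2}\cap L^\infty$ and the Orlicz space defined by $e^{\sqrt s}-1$. Haagerup spaces are not treated here.

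\medskip
The next example shows that the Levi property alone is not sufficient, in contrast with the Banach case [12]. Building non-convex lattices from submeasures is an idea found in Kalton [13].

\st{Example 3.5.} \emph{There are a symmetric quasi-Banach space $E$ with the Fatou property and $1\notin E$, an algebra $(M,\tau)$, and a commutative von Neumann subalgebra $A\subset M$ which has a non-inner derivation into $E(M,\tau)$.}

Proof. List the edges of the complete graph on $\mathbb N$ as $\{i_n,j_n\}$, $n\ge1$. For $B\subset\mathbb N$ let $\phi(B)$ be the binary logarithm of the chromatic number of the graph with edges indexed by $B$. The function $\phi$ is monotone and subadditive, with $\phi(\{n\})=1$ and $\phi(\mathbb N)=\infty$. By the de Bruijn--Erd\H{o}s theorem it is continuous along increasing unions. For a nonnegative sequence $\xi$ put
$$[\xi]=\sup_{s>0}\,s\,\phi\{n:\xi_n>s\}.$$
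Then $\sup\xi_n\le[\xi]$, $[\xi+\xi']\le2([\xi]+[\xi'])$ and $[(4^{-n})]<\infty$. Put $t_n=2^{n^2}$ and
$$\xi_n(\varphi)=\sup_{t>0}\min\{t^2/t_n,\,t_n\}\,\mu_t(\varphi),\qquad\|\varphi\|_E=[\xi(\varphi)].$$
By (3), $\xi_n(\varphi+\psi)\le4(\xi_n(\varphi)+\xi_n(\psi))$. So this is a symmetric quasi-norm. It has the Fatou property, and hence defines a complete space $E$. Clearly $\chi_{(0,1)}\in E$ and $1\notin E$.

Let $M=\bigoplus_nM_2(\mathbb C)$ with $\tau=\sum t_n\mathrm{Tr}$. Embed $A=\ell^\infty$ by $x\mapsto\bigoplus_n\mathrm{diag}(x_{i_n},x_{j_n})$, and put $a=\bigoplus_nt_n^{-1}e_{12}$. For $\|x\|\le1$ write $\eta_n=|x_{i_n}-x_{j_n}|\le2$. Since $t_1+\dots+t_l\le2t_l$, we have $\mu(d_a(x))\le\sum_l\eta_lt_l^{-1}\chi_{(0,2t_l)}$. Therefore
$$\xi_n(d_a(x))\le\sum_l\eta_l\min\{4t_l/t_n,\,t_n/t_l\}\le\eta_n+34\cdot4^{-n}.$$
For $0<s<2$, split the unit disc into at most $(6/s)^2$ sets of diameter at most $s$. Colour each vertex $i$ by the set containing $x_i$. This shows that $\phi\{n:\eta_n>s\}\le2\log_2(6/s)$. Hence $[\eta]<\infty$, and $d_a$ maps $A$ into $E(M,\tau)$.

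If $d_b=d_a$ on $A$, then the $n$-th block of $b$ has $(1,2)$ entry $t_n^{-1}$. So $\mu_t(b)\ge t_n^{-1}$ for $t<t_n$, and $\xi_n(b)\ge1$ for all $n$. As $\phi(\mathbb N)=\infty$, we get $b\notin E(M,\tau)$. $\blacksquare$

\medskip
We come to the main result. It requires no $\tau$-compactness, and $\tau$ may be infinite.

\st{Theorem 3.6.} \emph{Let $N\subset M$ be a von Neumann subalgebra with the same unit on which $\tau$ is semi-finite. Let $d:L^\omega(N,\tau)\to S(M,\tau)$ be a derivation.}

(i) \emph{$d$ is implemented by an element of $S(M,\tau)$ if and only if $\omega_d(t)<\infty$ for all $t>0$. In that case, for every gauge $\omega\ge\omega_d$ there is $a$ with $d=d_a$ and}
$$\mu_{C^2t}(a)\le2C^2\omega(t),\qquad t>0 .$$

(ii) \emph{$d$ is implemented by an element of $M+L_2^\omega(M,\tau)$ if and only if $\int_0^1\omega_d(t)^p\,dt<\infty$ for all $p\ge1$.}

Proof. (i) Necessity follows from (1). Conversely, let $\omega\ge\omega_d$ be a gauge, and extend $d$ by $d(1)=0$. For a finite projection $f\in N$ let $G_f$ be the group of unitaries $u\in N$ with $u-1\in fNf$. These groups form a directed family. On their union $G$, formula (11) defines a cocycle with $\mu_t(c(u))\le2\omega(t)$.

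For $u\in G_f$ and $x=u-1=fx$ we have $d(u)=d(f)x+fd(x)$. Thus $\rk c(u)\le2\tau(f)$, and $c$ is uniformly $\tau$-compact on $G_f$. Theorem 2.8(ii) gives an operator $a$ satisfying the stated estimate such that $d'=d-d_a$ vanishes on $G$. By linearity $d'$ vanishes on every $fNf$, that is, on all elements of $N$ of finite rank.

Let $x\in L^\omega(N,\tau)$. If $f\in N$ is a finite projection and $xf$ is bounded, then
$$d'(x)f=d'(xf)-xd'(f)=0 .$$
The supremum of such projections is $1$. Hence $d'(x)=0$.

(ii) An operator $a\in S$ lies in $M+L_2^\omega(M,\tau)$ if and only if $\int_0^1\mu_t(a)^p\,dt<\infty$ for all $p$. One implication follows from (3), and the other by cutting $|a|$ at the level $\mu_1(a)$. It remains to use (1), and part (i) with $\omega=\omega_d+1$. $\blacksquare$

\st{Remark 5.} Theorem 3.6 contains [2, Theorem 3.7]. Let $d$ map $L^\omega(M,\tau)$ into itself. It is continuous by [2, Proposition 3.4], so for each $p\ge1$ there are $C_p$ and $r\ge1$ with $\|d(y)\|_p\le C_p\max\{\|y\|_1,\|y\|_r\}$. For a contraction $x\in L^\omega(M,\tau)$ and $f=\chi_{(\lambda,\infty)}(|d(x)|)$ with $\lambda>0$ we get
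$$\lambda\,\tau(f)^{1/p}\le\|d(x)f\|_p=\|d(xf)-xd(f)\|_p\le2C_p\max\{\tau(f),1\}.$$
If $\lambda>2C_1$, the case $p=1$ gives $\tau(f)<1$, and then $\tau(f)\le(2C_p/\lambda)^p$ for every $p$. Thus $\omega_d(t)\le2C_1+2C_pt^{-1/p}$ for every $p$, and the condition in (ii) holds.

\st{Remark 6.} For $N\ne M$ the finiteness of $\omega_d$ is not automatic, even if $d$ takes values in $L^\omega(M,\tau)$. Let $N=\ell^\infty(M_2(\mathbb C))$ with the sum of the usual traces, and let $M=N\bar\otimes L^\infty(0,1)$. The formula
$$d(x)=(e_{12}x_n-x_ne_{12})_n\otimes\log$$
defines a continuous derivation of $L^\omega(N,\tau)=\ell^1(M_2(\mathbb C))$ into $L^\omega(M,\tau)$. If $x$ equals $e_{11}$ in the first $k$ coordinates and $0$ elsewhere, then $\mu_t(d(x))=\log(k/t)$ for $t<k$. Hence $\omega_d\equiv\infty$, and no element of $S(M,\tau)$ implements $d$.

\end{document}
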